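\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\title{The Linear Sketching Problem for Commutative Aggregation: A Monoid-based Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Linear Sketching for Commutative Aggregation}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Data-parallel platforms aggregate their inputs with a commutative and associative
operation. Sums are the most convenient aggregates, since they also tolerate deletions.
The \emph{linear sketching problem} asks whether every aggregate with a small state can be
recovered from a few adaptively chosen sums. We show that it can. The product of a
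multiset in any commutative monoid with at most $2^s$ elements is determined by $O(s^5)$
adaptive queries of the form ``how many inputs lie in this set?'', whatever the size of
the multiset. Consequently, every total symmetric function with a deterministic one-pass
algorithm of polylogarithmic space on insertion-only streams has a deterministic algorithm
with polylogarithmic space and passes on streams with deletions. Earlier general
conversions of streaming algorithms into linear sketches start from algorithms that
already handle deletions. We also determine the cost of limited adaptivity: for $m$ letters
and $p$ randomized rounds, $m^{1/p}\,\poly(s)$ queries per round suffice, and
$(2m/3)^{1/p}-1$ can be necessary.
\end{abstract}

\section{Introduction}

Frameworks such as MapReduce~\cite{DG08} process a large input by mapping each record to a
short state and combining the states in an order chosen by the platform. The result is
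independent of that order when the combining operation is associative and commutative,
that is, when the states form a commutative monoid. For instance, suppose that each record
consists of an epoch and a bit, and that we want the latest epoch together with the parity
of the bits recorded in it. Two states are combined by keeping the later one, or by adding
the bits if the epochs agree.

Aggregates that are \emph{linear} in the multiplicities of the records have further
advantages. A record can be deleted by subtracting its contribution, and sums can be
computed by secure aggregation protocols~\cite{B+17}. The aggregate above is not linear. It
discards all earlier epochs, and these are needed again once the latest epoch is deleted.
It can nevertheless be recovered from a few linear measurements chosen \emph{adaptively}:
a binary search with counts finds the latest epoch, and one more count gives the parity.

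The \emph{linear sketching problem} asks whether this is always possible. For groups the
aggregate is linear to begin with, and for semilattices a positive answer follows from work
on AND-functions~\cite{KLMY21}. A general commutative monoid has neither inverses nor
idempotence. Its elements may behave like counters for exponentially many steps, or become
relevant only in the presence of others. To our knowledge, no simulation with polynomial
overhead was known in this generality.

\smallskip
\noindent{\it Contributions.}
We solve the problem for all finite commutative monoids. If the monoid has at most $2^s$
elements and the alphabet has $m$ letters, then a deterministic procedure finds the product
of the input with $O(s^3\log^2m)$ \emph{counting queries}, each asking how many records
belong to a given set (Theorem~\ref{thm:main}). The bound does not depend on the number of
records. As a consequence, deletions can be added to every deterministic one-pass streaming
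algorithm for a total symmetric function, with space and number of passes polynomial in the
original space (Corollary~\ref{cor:stream}).

The proof has two parts. First, we show that a short product of letters, which we call a
\emph{catalyst}, makes many letters behave linearly: once the catalyst is present, their
joint effect depends only on $O(s)$ integer counters. The input need not contain a given
catalyst, and there are too many catalysts to try them all. Second, we therefore consider
the ideal generated by all useful catalysts, and show that \emph{more than half} of the
letters make measurable progress towards it. A single query then either guarantees progress
or rules out half of the alphabet.

We also show that $p$ randomized rounds of $m^{1/p}\,\poly(s)$ queries suffice, and that
the exponent $1/p$ is optimal (Theorems~\ref{thm:rounds} and~\ref{thm:lower}).

\smallskip
\noindent{\it Related work.}
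The closest result is due to Feldman et al.~\cite{FMSSS10}, who turn any deterministic
streaming algorithm for a total symmetric function into a mergeable summary. Their merge
operation is in general nonlinear and does not support deletions. Under the same hypothesis
we obtain linear sketches, at the price of adaptivity. Ganguly~\cite{Gan08}, Li, Nguyen and
Woodruff~\cite{LNW14}, Ai et al.~\cite{AHLW16} and Kallaugher and Price~\cite{KP20} obtain
linear sketches from \emph{turnstile} algorithms, and Hosseini, Lovett and
Yaroslavtsev~\cite{HLY19} do so for modular updates. Several of these results cover
randomized algorithms, but all of them assume that updates can be undone.

In communication complexity, our theorem lifts the one-way complexity of $f(x+y)$, for
$x,y\in\N^m$, to a decision tree. Two special cases are well understood, even for two-way
protocols: functions of the parities of the multiplicities~\cite{MO09,HHL18}, and functions
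of the support~\cite{LM19,KLMY21}. The pattern of our search, in which a letter that is
found decreases a potential while absent letters are discarded in bulk, comes from the
second line of work and from Ehrenfeucht and Haussler~\cite{EH89}. We use the Steinitz
lemma to keep intermediate sums small, as is done in integer programming~\cite{EW20}. The
reduction of the number of rounds follows the sample-and-prune method of
Clarkson~\cite{Cla95}.

\smallskip
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:model} introduces the models.
Section~\ref{sec:cores} develops catalysts, and Section~\ref{sec:proc} presents the
evaluation procedure. Section~\ref{sec:ext} treats few rounds, several passes and
randomization, and Section~\ref{sec:concl} concludes. Proofs omitted from the text are in
the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,\dots\}$ and $[d]=\{1,\dots,d\}$. Let $\Sigma$ be an alphabet of
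$m\ge2$ letters. A \emph{multiset} is a vector $x\in\N^\Sigma$, and multisets are compared
coordinatewise. For $S\subseteq\Sigma$, let $x(S)=\sum_{a\in S}x_a$, and let $x|_S$ be $x$
with its entries outside $S$ set to zero. The \emph{size} of $x$ is $|x|=x(\Sigma)$, and its
\emph{support} $\supp(x)$ is the set of letters with $x_a>0$.

Monoids are commutative and written multiplicatively. An element $g$ of a monoid $M$
\emph{divides} $v$ if $v\in gM$. An \emph{ideal} is a set $I\subseteq M$ with
$IM\subseteq I$.

We use Savitch's theorem, that nondeterministic space $g\ge\log n$ is contained in
deterministic space $O(g^2)$, and the following form of the Steinitz lemma.

\begin{lemma}[Grinberg and Sevast'yanov~\cite{GS80}]\label{lem:steinitz}
Fix any norm on $\mathbb{R}^d$. A finite family of vectors of norm at most $1$ with sum zero
can be ordered so that every partial sum has norm at most $d$.
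\end{lemma}

\section{Aggregators and Counting Queries}\label{sec:model}

An \emph{$s$-bit aggregator}, for an integer $s\ge1$, consists of a commutative monoid $M$
with $|M|\le2^s$ and a map $\varphi:\Sigma\to M$. The \emph{value} of a multiset $x$ is
\[\val{x}=\prod_{a\in\Sigma}\varphi(a)^{x_a}.\]
A \emph{counting query} names a set $S\subseteq\Sigma$ and receives the answer $x(S)$. A
procedure \emph{evaluates} the aggregator if it outputs $\val{x}$ for every
$x\in\N^\Sigma$, accessing $x$ only through counting queries. Each query may depend on
earlier answers. Letters with the same image under $\varphi$ can be identified, so we may
assume $m\le2^s$ when convenient.

\begin{example}\label{ex:epoch}
Let $E$ be a multiple of $3$. The aggregator from the introduction has
$\Sigma=[E]\times\Z_2$ and $M=\Sigma\cup\{1\}$, and $\varphi$ is the inclusion. We have
$(e,w)(e,w')=(e,w+w')$, and $(e,w)(e',w')=(e,w)$ if $e>e'$.
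\end{example}

A function $f$ on $\Sigma^n$ is \emph{symmetric} if it depends only on the multiset of its
arguments. It is \emph{total}: no promise is made about the input. A deterministic
\emph{streaming algorithm} for $f$ reads a word of length $n$ once, keeps a state of $c$
bits, and derives the value of $f$ from its final state. The state may depend on the order
of the letters. The algorithm \emph{runs in space $g$}, where $g\ge c+\log n+\log m$, if its
transitions and its output are computed within $g$ bits of work space.

\begin{proposition}\label{prop:monoid}
If a symmetric function $f$ on $\Sigma^n$ has a deterministic streaming algorithm with
$c$-bit states, then there is an $s$-bit aggregator with $s=c+\lceil\log_2(n+2)\rceil$ such
that $\val{x}$ determines $f(x)$ whenever $|x|=n$. If the algorithm runs in space $g$, then
in space $\poly(g)$ one can enumerate $M$, multiply in $M$, compute $\varphi$, and obtain
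$f(x)$ from $\val{x}$.
\end{proposition}

The monoid is the Myhill--Nerode quotient of $f$, and the space bound follows the argument
of~\cite{FMSSS10}.

A \emph{turnstile stream} for $x$ is any sequence of insertions and deletions of letters
whose net effect is $x$. We assume that the final vector is a multiset of known size $n$,
and we impose no condition on the length of the stream or on intermediate vectors. One pass
with a counter modulo $n+1$ answers a counting query.

\section{Cores and Catalysts}\label{sec:cores}

Fix an $s$-bit aggregator, and put
\[d=3s,\qquad k=d(d+1).\]
A \emph{core} is a tuple $Z=(z_1,\dots,z_d)\in\Sigma^d$, with repetitions allowed. For
$S\subseteq[d]$, let $z_S=\prod_{i\in S}\varphi(z_i)$. The core \emph{spans} a letter $a$ if
\begin{equation}\label{eq:span}
\varphi(a)\,z_S=z_T\qquad\text{for some }S,T\subseteq[d].
\end{equation}
The sets $S$ and $T$ may be empty or overlap. Let $W(Z)$ be the set of letters spanned by
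$Z$. For each $a\in W(Z)$, take the lexicographically first pair $(S,T)$
satisfying~\eqref{eq:span}, and put
\[h_Z(a)=\mathbf 1_T-\mathbf 1_S\in\{-1,0,1\}^d .\]
We extend $h_Z$ linearly to multisets supported in $W(Z)$. The \emph{catalyst} of $Z$ is
$\kappa_Z=(z_{[d]})^{d+1}$. It is the value of a multiset of $k$ letters from $Z$.

\begin{example}\label{ex:core}
In Example~\ref{ex:epoch}, let $e$ be the latest epoch occurring in $Z$. Then $\kappa_Z$ has
epoch $e$, and no letter of a later epoch is spanned. Each letter $a$ of an earlier epoch is
spanned, because $\varphi(a)\varphi(z_i)=\varphi(z_i)$ when $z_i$ has epoch $e$. If $Z$
contains $(e,0)$ and $(e,1)$, then these two letters are spanned as well, with
$S=\emptyset$.
\end{example}

\begin{proposition}\label{prop:linear}
If $u$ and $u'$ are supported in $W(Z)$ and $h_Z(u)=h_Z(u')$, then
$\kappa_Z\val{u}=\kappa_Z\val{u'}$.
\end{proposition}

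The catalyst serves as a stock of core letters. Read from left to right,
equation~\eqref{eq:span} removes a letter of $u$ and changes the stock. Read from right to
left, it creates a letter of $u'$. The Steinitz lemma interleaves these moves so that the
stock never runs out, however large $u$ and $u'$ are. No cancellation in $M$ is needed.

\begin{proposition}\label{prop:core}
Every nonempty set $A\subseteq\Sigma$ has a core $Z\in A^d$ with
$|W(Z)\cap A|\ge\frac23|A|$.
\end{proposition}

This is the usual counting argument for dissociated sets: letters that are not spanned by
the others have distinct subset products, so there are at most $s$ of them.

A \emph{certificate} for $x$ is a tuple $(P,Z_1,\dots,Z_\ell)$, consisting of a multiset and
cores, such that (1) $P\le x$, (2) each $\kappa_{Z_i}$ divides $\val{P}$, and (3) each
letter of $\supp(x-P)$ is spanned by some $Z_i$. The letters of the cores are not required
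to occur in $x$.

\section{Evaluation procedure for aggregators}\label{sec:proc}

\begin{theorem}\label{thm:main}
Every $s$-bit aggregator over $m$ letters can be evaluated by a deterministic procedure with
$O(s^3\log^2m)$ counting queries. In particular, $O(s^5)$ queries suffice for every
alphabet.
\end{theorem}

\begin{corollary}\label{cor:stream}
If a total symmetric function on $\Sigma^n$ has a deterministic streaming algorithm that
runs in space $g$, then a deterministic algorithm computes it on turnstile streams with
$\poly(g)$ passes and $\poly(g)$ bits of work space.
\end{corollary}

\begin{remark}
The space bound includes the computation of the queries, so no advice is needed. The running
time may be exponential in $\poly(g)$. The simulation of~\cite{FMSSS10} has the same
limitation.
\end{remark}

\subsection{Measuring the progress towards a catalyst}

Let $U\subseteq\Sigma$ be nonempty. It will be the set of letters that the procedure has not
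yet dealt with. A core $Z$ is \emph{$U$-good} if $|W(Z)\cap U|\ge|U|/3$. For $v\in M$, define
\begin{gather*}
I_U=\bigcup_{Z\text{ is $U$-good}}\kappa_ZM,\qquad\qquad b_U(v)=|vM\setminus I_U|,\\
G_U(v)=\bigl\{a\in U : b_U(v\varphi(a))\le(1-1/k)\,b_U(v)\bigr\}.
\end{gather*}
The set $I_U$ is an ideal, so $b_U(v)=0$ exactly when $v\in I_U$. Thus $b_U(v)$ measures how
far $v$ is from being divisible by a useful catalyst, and $G_U(v)$ consists of the letters
that reduce this measure noticeably.

\begin{lemma}\label{lem:progress}
If $v\notin I_U$, then $|G_U(v)|>|U|/2$.
\end{lemma}

\begin{proof}
For $g\in M$, put $B_g=vgM\setminus I_U$. Then $B_{gg'}\subseteq B_g\subseteq B_1$. Let
$\delta(g)=|B_1\setminus B_g|=b_U(v)-b_U(vg)$. We first show that
\begin{equation}\label{eq:subadd}
\delta(gg')\le\delta(g)+\delta(g').
\end{equation}
Take an element $vgw$ of $B_g\setminus B_{gg'}$. Since $I_U$ is an ideal and
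$vgw\notin I_U$, we have $vw\in B_1$. Moreover $vw\notin vg'M$, since otherwise $vgw$ would
belong to $B_{gg'}$. Hence $B_g\setminus B_{gg'}\subseteq g\,(B_1\setminus B_{g'})$. The
left side has $\delta(gg')-\delta(g)$ elements and the right side has at most $\delta(g')$,
which proves~\eqref{eq:subadd}.

Suppose that $A=U\setminus G_U(v)$ has at least $|U|/2$ elements. By
Proposition~\ref{prop:core}, some core $Z\in A^d$ spans at least $|U|/3$ letters of $A$, so
it is $U$-good. Hence $v\kappa_Z\in I_U$ and $\delta(\kappa_Z)=b_U(v)$. On the other hand,
$\kappa_Z$ is a product of $k$ elements $\varphi(a)$ with $a\in A$, and each of them has
$\delta(\varphi(a))<b_U(v)/k$. By~\eqref{eq:subadd} we get $\delta(\kappa_Z)<b_U(v)$, a
contradiction.\qed
\end{proof}

\subsection{The procedure}

Step I finds a certificate for $x$, and Step II derives $\val{x}$ from it. The multiset $P$
is known explicitly throughout, so a counting query to $x-P$ costs one counting query to $x$.

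\step{{\bf Step I.} Start with $P=0$, $U=\Sigma$ and an empty list of cores. While
$U\ne\emptyset$, put $v=\val{P}$ and apply the first applicable rule.
\begin{enumerate}
\item If $v\in I_U$, choose a $U$-good core $Z$ whose catalyst divides $v$. Append $Z$ to
the list and remove $W(Z)$ from $U$.
\item If $(x-P)(G_U(v))=0$, remove $G_U(v)$ from $U$.
\item Otherwise, find a letter of $G_U(v)\cap\supp(x-P)$ by binary search, and add one copy
of it to $P$.
\end{enumerate}}

Each rule preserves three properties: $P\le x$; the catalyst of every listed core divides
$\val{P}$; and every letter of $\supp(x-P)$ lies in $U$ or is spanned by a listed core. When
$U$ becomes empty, $P$ and the list therefore form a certificate for $x$.

\smallskip
\noindent{\it Complexity analysis of Step I.}
Rule 1 removes at least a third of $U$ by the definition of a good core. Rule 2 removes more
than half of $U$ by Lemma~\ref{lem:progress}. Together they are applied at most
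$1+\log_{3/2}m$ times. While $U$ is unchanged, each application of Rule 3 multiplies the
integer $b_U(\val{P})\le2^s$ by at most $1-1/k$. Since $2^s(1-1/k)^{ks}<1$, Rule 3 is
applied at most $ks$ times in a row. Each application costs $O(\log m)$ queries. Hence Step
I makes $O(s^3\log^2m)$ queries, and its certificate satisfies
\begin{equation}\label{eq:size}
|P|=O(s^3\log m),\qquad \ell=O(\log m).
\end{equation}

\begin{example}
For the epoch aggregator and $U=\Sigma$, Example~\ref{ex:core} shows that $I_U$ consists of
the elements of epoch at least $E/3$. All letters of these epochs belong to $G_U(1)$. If Rule
2 applies, they are known to be absent and are discarded. If Rule 3 finds one of them, Rule 1
then disposes of at least a third of the letters. The procedure thus performs a search for
the latest epoch.
\end{example}

\step{{\bf Step II.} Let $(P,Z_1,\dots,Z_\ell)$ be a certificate for $x$. For each
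$i\in[\ell]$, let $u_i$ be the restriction of $x-P$ to
$W(Z_i)\setminus\bigcup_{j<i}W(Z_j)$.
\begin{enumerate}
\item Determine the vectors $h_{Z_i}(u_i)$ by counting queries.
\item Choose any multisets $u_i'$, supported in $W(Z_i)$, with
$h_{Z_i}(u_i')=h_{Z_i}(u_i)$.
\item Output $\val{P}\val{u_1'}\cdots\val{u_\ell'}$.
\end{enumerate}}

The multisets $u_i'$ exist, since $u_i$ is a candidate. By condition (3) of a certificate,
$\val{x}=\val{P}\val{u_1}\cdots\val{u_\ell}$. By condition (2) and
Proposition~\ref{prop:linear}, $\val{P}\val{u_i}=\val{P}\val{u_i'}$ for each $i$. Replacing
the factors one at a time shows that the output is $\val{x}$.

\smallskip
\noindent{\it Complexity analysis of Step II.}
Each coordinate of $h_{Z_i}(u_i)$ is a difference of two counts. Step II therefore makes
$2d\ell=O(s\log m)$ queries, and they can all be asked at once. This completes the proof of
Theorem~\ref{thm:main}.

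\section{Extensions}\label{sec:ext}

A pass over the data is usually more expensive than an extra counter. A \emph{$p$-round}
procedure asks its queries in $p$ batches, each depending only on the answers to earlier
batches. With randomization, any number of rounds is possible.

\begin{theorem}\label{thm:rounds}
Let $p,N\ge1$. For every $s$-bit aggregator there is a randomized $p$-round procedure with
$O(s^6N^{1/p})$ counting queries per round that outputs $\val{x}$ with probability at least
$2/3$, for every $x$ with $|\supp(x)|\le N$.
\end{theorem}

In each round we recover a random sample of the support and compute a certificate for the
sample. By~\eqref{eq:size} certificates are short, so this one also accounts for most of the
support outside the sample. Taking $N=m$ covers all inputs. Taking $N=n$ and applying
Proposition~\ref{prop:monoid} gives $p$-pass turnstile algorithms with
$n^{1/p}\,\poly(c,\log n)$ bits of state, when random bits and the computation of the queries
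are not charged.

The exponent cannot be improved in the query model, even for the aggregator that computes a
maximum, which has $s=\lceil\log_2(m+1)\rceil$.

\begin{theorem}\label{thm:lower}
Suppose that a randomized $p$-round procedure with $q$ counting queries per round outputs
$\max\supp(x)$ with probability at least $2/3$, for every nonzero $x\in\N^m$. Then
$(q+1)^p\ge2m/3$.
\end{theorem}

With $\poly(s)$ queries per round, the two theorems show that $O(s/\log s)$ randomized rounds
always suffice and that $\Omega(s/\log s)$ can be necessary. The inputs in the lower bound
have very large multiplicities, so we do not claim it as a space bound for short streams.

Corollary~\ref{cor:stream} also applies to the randomized class rSS of~\cite{FMSSS10}. An
algorithm in that class uses polylogarithmically many random bits, and its output is
independent of the input order for every choice of them. We store these bits and simulate the
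resulting deterministic algorithm, which preserves the output distribution.

Finally, counting queries characterize multi-pass computations in which each pass is
commutative.

\begin{proposition}\label{prop:multi}
Suppose that a deterministic $p$-pass algorithm on $\Sigma^n$ has $c$-bit states, and that
its state at the end of each pass depends only on the input multiset. Then its output can be
determined with $\poly(p,c,\log n)$ counting queries. Conversely, a procedure with $t$
counting queries yields such an algorithm with $t$ passes and $O(t\log(n+1))$-bit states.
\end{proposition}

\section{Conclusion}\label{sec:concl}

Adaptive counting simulates every commutative aggregator with polynomial overhead. Hence
deterministic one-pass computations of total symmetric functions can always be made to
tolerate deletions, given additional passes. Two questions remain. We do not know the optimal
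exponent in Theorem~\ref{thm:main}. We also do not know whether the result extends to all
deterministic multi-pass algorithms for total symmetric functions, whose intermediate passes
may depend on the input order.

\begin{thebibliography}{99}
\bibitem{AHLW16} Y.~Ai, W.~Hu, Y.~Li, and D.~P. Woodruff. New characterizations in turnstile
streams with applications. In {\em CCC}, 2016.
\bibitem{B+17} K.~Bonawitz et al. Practical secure aggregation for privacy-preserving machine
learning. In {\em CCS}, 2017.
\bibitem{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when
the dimension is small. {\em J. ACM}, 42(2), 1995.
\bibitem{DG08} J.~Dean and S.~Ghemawat. MapReduce: simplified data processing on large
clusters. {\em Commun. ACM}, 51(1), 2008.
\bibitem{EH89} A.~Ehrenfeucht and D.~Haussler. Learning decision trees from random examples.
{\em Inf. Comput.}, 82(3), 1989.
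\bibitem{EW20} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for
integer programming using the Steinitz lemma. {\em ACM Trans. Algorithms}, 16(1), 2020.
\bibitem{FMSSS10} J.~Feldman, S.~Muthukrishnan, A.~Sidiropoulos, C.~Stein, and Z.~Svitkina. On
distributing symmetric streaming computations. {\em ACM Trans. Algorithms}, 6(4), 2010. Earlier
version: arXiv:cs/0611108.
\bibitem{Gan08} S.~Ganguly. Lower bounds on frequency estimation of data streams. In
{\em CSR}, 2008.
\bibitem{GS80} V.~S. Grinberg and S.~V. Sevast'yanov. Value of the Steinitz constant.
{\em Funct. Anal. Appl.}, 14(2), 1980.
\bibitem{HHL18} H.~Hatami, K.~Hosseini, and S.~Lovett. Structure of protocols for XOR
functions. {\em SIAM J. Comput.}, 47(1), 2018.
\bibitem{HLY19} K.~Hosseini, S.~Lovett, and G.~Yaroslavtsev. Optimality of linear sketching
under modular updates. In {\em CCC}, 2019.
\bibitem{KP20} J.~Kallaugher and E.~Price. Separations and equivalences between turnstile
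streaming and linear sketching. In {\em STOC}, 2020. arXiv:1905.02358.
\bibitem{KLMY21} A.~Knop, S.~Lovett, S.~McGuire, and W.~Yuan. Log-rank and lifting for
AND-functions. In {\em STOC}, 2021.
\bibitem{LNW14} Y.~Li, H.~L. Nguyen, and D.~P. Woodruff. Turnstile streaming algorithms might
as well be linear sketches. In {\em STOC}, 2014.
\bibitem{LM19} B.~Loff and S.~Mukhopadhyay. Lifting theorems for equality. In {\em STACS},
2019.
\bibitem{MO09} A.~Montanaro and T.~Osborne. On the communication complexity of XOR functions.
arXiv:0909.3392, 2009.
\end{thebibliography}

\appendix

\section{Proofs in Section~\ref{sec:model}}

\begin{proof}[of Proposition~\ref{prop:monoid}]
For multisets $u,u'$ of the same size $j\le n$, put $u\equiv u'$ if $f(u+w)=f(u'+w)$ for all
$w$ of size $n-j$. Let all multisets of size greater than $n$ form one further class. If
$u\equiv u'$, then $u+y\equiv u'+y$ for every $y$. The classes therefore form a commutative
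monoid $M$. Let $\varphi(a)$ be the class of the letter $a$. Then $\val{x}$ is the class of
$x$, and it determines $f(x)$ when $|x|=n$.

If two words of length $j$ lead the algorithm to the same state, then they give the same
output under every continuation, so their multisets are equivalent. Hence
$|M|\le(n+1)2^c+1\le2^s$.

For the space bound, name a class of size $j\le n$ by the pair $(j,q)$, where $q$ is the least
state reached by a word of that class. Reserve one more name for the remaining class. Each of
the following statements can be checked in nondeterministic space $O(g)$ by guessing a word
letter by letter:
\begin{itemize}
\item some word of length $j$ leads from the initial state to $q$;
\item some word of length $n-j$ gives different outputs from $q$ and from $q'$;
\item some word of length $j'$ leads from the initial state to $q'$, and from $q$ to $q''$.
\end{itemize}
By Savitch's theorem they are decidable in space $O(g^2)$. The first two allow us to recognize
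names and to find the name of the class of any reachable pair. The third gives a pair
$(j+j',q'')$ in the product of $(j,q)$ and $(j',q')$ when $j+j'\le n$. Finally, $\varphi$
needs one transition, and $f$ is obtained by applying the output map to the state in the
name.\qed
\end{proof}

\section{Proofs in Section~\ref{sec:cores}}

\begin{proof}[of Proposition~\ref{prop:linear}]
Write $h=h_Z$, and $z^r=\prod_i\varphi(z_i)^{r_i}$ for $r\in\N^d$. If all entries of $r$ are
positive and $a\in W(Z)$, then multiplying~\eqref{eq:span} by $z^{r-\mathbf 1_S}$ gives
\begin{equation}\label{eq:move}
z^r\varphi(a)=z^{r+h(a)}.
\end{equation}
Form a family with one vector $h(a)$ for each occurrence of a letter $a$ in $u$, and one
vector $-h(a)$ for each occurrence of a letter $a$ in $u'$. Its sum is zero. Order it by
Lemma~\ref{lem:steinitz} for the maximum norm, and let $r_j$ be $(d+1,\dots,d+1)$ plus the sum
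of the first $j$ vectors. All entries of all $r_j$ are positive.

Let $y_j$ consist of the occurrences from $u$ that are not among the first $j$, together with
the occurrences from $u'$ that are. We claim that $z^{r_j}\val{y_j}$ does not depend on $j$.
\begin{itemize}
\item If occurrence $j+1$ is a letter $a$ from $u$, then $\val{y_j}=\varphi(a)\val{y_{j+1}}$
and $r_{j+1}=r_j+h(a)$. Apply~\eqref{eq:move} with $r=r_j$.
\item If it is a letter $a$ from $u'$, then $\val{y_{j+1}}=\varphi(a)\val{y_j}$ and
$r_j=r_{j+1}+h(a)$. Apply~\eqref{eq:move} with $r=r_{j+1}$.
\end{itemize}
For $j=0$ the product is $\kappa_Z\val{u}$, and for $j=|u|+|u'|$ it is
$\kappa_Z\val{u'}$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:core}]
Draw $z_0,\dots,z_d$ independently and uniformly from $A$. Let $F$ be the set of indices $i$
such that $z_i$ is not spanned by the core formed by the other $d$ entries. Suppose that
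$z_S=z_T$ for distinct $S,T\subseteq F$. After exchanging $S$ and $T$ if necessary, there is
an index $i\in S\setminus T$. Then $\varphi(z_i)z_{S\setminus\{i\}}=z_T$, which contradicts
$i\in F$. So the subsets of $F$ have distinct products, and $|F|\le s$.

By symmetry, $\Pr[0\in F]\le s/(d+1)<1/3$. Hence some choice of $(z_1,\dots,z_d)$ spans at
least two thirds of $A$.\qed
\end{proof}

\section{Proofs in Section~\ref{sec:proc}}

\begin{proof}[of Corollary~\ref{cor:stream}]
Run Steps I and II on the aggregator of Proposition~\ref{prop:monoid}, with one pass per
query. Since $s$ and $\log m$ are $O(g)$, there are $O(g^5)$ passes. It remains to bound the
work space.

We store $P$, the cores, and the element $v$ used at each application of Rule 2.
By~\eqref{eq:size} this takes $\poly(g)$ bits. Let $U_0=\Sigma,U_1,\dots$ be the successive
values of $U$. These sets are not stored. We test membership in them recursively, as follows.

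Membership in $W(Z)$ and the value $h_Z(a)$ are found by enumerating $S$ and $T$. Given a
membership test for $U_i$, we decide whether a core is $U_i$-good by counting letters. We
decide membership in $I_{U_i}$ by enumerating cores and elements of $M$. We compute
$b_{U_i}(v)$ by enumerating $M$ twice, and this gives a test for $G_{U_i}(v)$. Thus a test for
$U_{i+1}$ needs a constant number of nested loops over objects of $\poly(g)$ bits, in addition
to the space of the test for $U_i$. The recursion has depth $O(\log m)$, so all tests run in
space $\poly(g)$. In the binary search we intersect $G_U(v)$ with intervals of letters.

In Step II we only need the values $\val{u_i'}$, and we may require $|u_i'|\le n$. Whether a
given element of $M$ is such a value can be checked by guessing $u_i'$ letter by letter, while
maintaining its size, its value and its image under $h_{Z_i}$. By Savitch's theorem we find a
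suitable element in space $\poly(g)$.\qed
\end{proof}

\section{Proofs in Section~\ref{sec:ext}}

We need a standard fact on sparse recovery.

\begin{lemma}\label{lem:sparse}
For every $t\ge1$ there are $O(t\log m)$ counting queries whose answers distinguish any two
multisets with at most $t$ distinct letters each.
\end{lemma}

\begin{proof}
It suffices that every nonempty set $D$ of at most $2t$ letters meets some query in exactly
one letter; we then take for $D$ the support of the difference. For each power of two
$j\le2t$, choose $O(j\log m)$ random sets, including each letter independently with
probability $1/(2j)$. If $j\le|D|<2j$, then one such set meets $D$ in exactly one letter with
probability at least $\frac12(1-\frac1{2j})^{2j-1}\ge\frac1{2e}$. There are at most $m^{2j}$
such sets $D$, so some choice serves all of them. Summing over $j$ gives the bound.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rounds}]
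We may assume $N\le m\le2^s$. We may also assume $p\le s$, since $N^{1/s}\le2$.
By~\eqref{eq:size}, Step I can produce at most $2^K$ different certificates over all inputs,
where $K=O(s^5)$. Call $\supp(P)\cup\bigcup_iW(Z_i)$ the \emph{range} of a certificate. Put
\[\lambda=K+3\ln(6s),\qquad t=\lceil2\lambda N^{1/p}\rceil,\qquad N_i=N^{1-i/p}.\]
We maintain a set $V$, initially $\Sigma$, such that $|V\cap\supp(x)|\le N_i$ after round $i$.

In round $i<p$, form a set $R$ by including each letter of $V$ independently with probability
$\min(1,\lambda/N_i)$. Let $X=R\cap\supp(x)$. The expected size of $X$ is at most
$\lambda N^{1/p}$, so by the Chernoff bound $|X|\le t$ except with probability
$e^{-\lambda/3}$. In that case we recover $x|_X$ by Lemma~\ref{lem:sparse}, intersecting each
query with $R$. Without further queries, we run Step I on the indicator vector of $X$. Let
$(P,Z_1,\dots,Z_\ell)$ be the resulting certificate and $D$ its range. Then
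$\supp(P)\subseteq X\subseteq D$, and
\[x|_{V\cap D}=\bigl(x|_X-P\bigr)+\bigl(P+x|_{(V\cap D)\setminus X}\bigr).\]
The first summand is a known multiset, and $(P,Z_1,\dots,Z_\ell)$ is a certificate for the
second. Hence Step II determines $\val{x|_{V\cap D}}$ with $O(s\log m)$ queries, which we add
to the next round. We replace $V$ by $V\setminus D$.

Consider any possible range $D'$ that leaves out more than $N_i$ letters of the old set
$V\cap\supp(x)$. The probability that $X\subseteq D'$ is at most $e^{-\lambda}$. Since
$X\subseteq D$, the invariant fails with probability at most $2^Ke^{-\lambda}$.

In round $p$ we have $|V\cap\supp(x)|\le N^{1/p}\le t$, so we recover $x|_V$ by
Lemma~\ref{lem:sparse}. We output the product of the values of all the parts. The probability
of failure is at most $s(e^{-\lambda/3}+2^Ke^{-\lambda})\le1/3$, and each round has
$O((t+s)\log m)=O(s^6N^{1/p})$ queries.\qed
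\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $\mathcal A$ be the finite set of $0/1$ matrices with $m$ columns and at most $pq$ rows.
An index $a$ is a \emph{pivot} of $A\in\mathcal A$ if the column $A_a$ is not in the rational
span of $A_1,\dots,A_{a-1}$. Cutting $[m]$ just before each pivot divides it into intervals,
the \emph{blocks} of $A$. Appending $q$ rows preserves all pivots and creates at most $q$ new
ones, since the number of pivots is the rank. So it splits each block into at most $q+1$
blocks.

\smallskip
\noindent{\it The input distributions.}
Choose positive integers $\Delta$ and $\Gamma$ such that, for every $A\in\mathcal A$ and every
non-pivot $a$, we have $\Delta A_a=\sum_{i<a}\gamma_iA_i$ with integers $|\gamma_i|\le\Gamma$.
Fix $0<\varepsilon<1$, and choose positive integers $L_1,\dots,L_m$ with
$L_i\ge m\Delta^m\Gamma L_{i+1}/\varepsilon$. Under the distribution $\mu_a$, let
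$x_i=\Delta^ir_i$ for $i\le a$, with the $r_i$ independent and uniform in $[L_i]$, and let
$x_i=0$ for $i>a$. The correct output under $\mu_a$ is $a$.

Suppose that $a\ge2$ is not a pivot of $A$. Adding $x_aA_a$ to $\sum_{i<a}x_iA_i$ has the same
effect as shifting each $r_i$, for $i<a$, by the integer $\Delta^{a-1-i}\gamma_ir_a$. Hence
the laws of $Ax$ under $\mu_a$ and $\mu_{a-1}$ have total variation distance at most
$\sum_{i<a}\Delta^m\Gamma L_a/L_i\le\varepsilon$. For two indices in the same block, the
distance is at most $m\varepsilon$.

\smallskip
\noindent{\it Counting the distinguishable cases.}
Fix the random bits of the procedure, and let every round have exactly $q$ queries. A
\emph{history} $\tau$ is the list of answers in some number of initial rounds. It determines
the matrix $A_\tau$ of the queries in those rounds. Its probability under $\mu_a$ is
$\pi_a(\tau)=\Pr[A_\tau x=\tau]$. Let $a_\tau$ be the first index of the block of $A_\tau$ that
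contains $a$. Grouping the histories of a given length by their matrices, we obtain
\begin{equation}\label{eq:error}
\sum_\tau\sum_{a\in[m]}|\pi_a(\tau)-\pi_{a_\tau}(\tau)|\le\eta,
\qquad\text{where }\eta=2m^2|\mathcal A|\,\varepsilon .
\end{equation}
Define
\[\Phi_i=\sum_{\tau\text{ of $i$ rounds}}\ \ \sum_{J\text{ a block of }A_\tau}\pi_{\min J}(\tau).\]
Then $\Phi_0=1$. All extensions of $\tau$ by one round have the same matrix, and their
probabilities under $\mu_a$ add up to $\pi_a(\tau)$. So $\Phi_{i+1}$ is the sum of
$\pi_{\min J'}(\tau)$ over histories $\tau$ of $i$ rounds and blocks $J'$ of the extended
matrix. Each block of $A_\tau$ contains at most $q+1$ of these blocks, and~\eqref{eq:error}
gives $\Phi_{i+1}\le(q+1)\Phi_i+\eta$.

A history of $p$ rounds determines the output. Applying~\eqref{eq:error} once more,
\[\sum_{a\in[m]}\Pr\nolimits_{\mu_a}[\text{the output is }a]\le\Phi_p+\eta
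\le(q+1)^p\bigl(1+(p+1)\eta\bigr).\]
Averaged over the random bits, the left side is at least $2m/3$. Letting $\varepsilon$ tend to
zero proves the theorem.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:multi}]
Let $q_0$ be the initial state, and suppose that we have found the states $q_1,\dots,q_j$ at
the ends of the first $j<p$ passes. Define $f_j$ on $\Sigma^n$ as follows. If the first $j$
passes on an input end in $q_1,\dots,q_j$, then $f_j$ is the state at the end of pass $j+1$.
Otherwise $f_j=\bot$. By hypothesis, $f_j$ is total and symmetric.

One pass with $(j+1)c$ bits computes $f_j$. It runs $j+1$ copies of the algorithm from
$q_0,\dots,q_j$ and checks that the first $j$ copies end in $q_1,\dots,q_j$.
Proposition~\ref{prop:monoid} and Theorem~\ref{thm:main} therefore give $q_{j+1}$ with
$\poly(p,c,\log n)$ queries. Repeating this $p$ times gives the output. For the converse, use
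one pass per query and store the answers.\qed
\end{proof}

\end{document}
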